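\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\LM}{L\mathcal{M}}
\newcommand{\LQ}{L\mathcal{Q}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ini}{in}

\title[Orthogonal invariants and Lagrangian quasimaps]
{Orthogonal invariants and the straightening law for the
Drinfel'd Lagrangian Grassmannian}
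\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruffo proved that Schubert varieties in the space of quasimaps from the
projective line to the Lagrangian Grassmannian have coordinate rings with a
straightening law on a doset. We give a short, elementary proof. A classical
parametrization turns the Pl\"ucker coordinates into polynomials on square
matrices which are invariant under two orthogonal groups. Invariance alone
forces every initial monomial to be that of a standard monomial. The standard
basis, the straightening axioms and the primality of the Schubert ideals follow,
and no relation has to be constructed.
\end{abstract}

\maketitle

\section{Introduction}

A map of degree $d$ from $\P^1$ to the Lagrangian Grassmannian $\LG(n)$ is
given by a list of polynomials, one for each Pl\"ucker coordinate. Their
coefficients place the space of maps in a projective space, where its closure
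is the \emph{Drinfel'd Lagrangian Grassmannian} $\LQ_d(n)$, or space of
\emph{quasimaps}. The role of such spaces in quantum cohomology and
representation theory is surveyed in~\cite{Bra}.

Standard monomial theory began with Hodge's basis for the coordinate ring of
the Grassmannian~\cite{Ho}. De Concini and Lakshmibai~\cite{DL} introduced
straightening laws on \emph{dosets}, which accommodate $\LG(n)$. Sottile and
Sturmfels~\cite{SS} treated quasimaps to the ordinary Grassmannian, and Ruffo
then obtained the following result~\cite[Theorem 1.1]{Ru}.

\begin{thm}\label{main.thm}
For all $n\geq1$ and $d\geq0$, every Schubert variety in $\LQ_d(n)$ has a
homogeneous coordinate ring which is an algebra with straightening law on a
doset.
\end{thm}

We reprove this as Theorem~\ref{asl.thm}, with Ruffo's doset and, up to sign,
his generators. The proof also covers dual Schubert varieties and
intersections of the two kinds, and shows that they are all irreducible.

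Ruffo's argument starts from the Gr\"obner basis of~\cite{SS}. It finds a
normal form for the linear equations of $\LG(n)$, combines the two by
Buchberger's algorithm, proves that the quotient is reduced, and identifies it
with the coordinate ring by comparing degrees and dimensions. Later work
gives related results for other groups. Kato, Naito and Sagaki~\cite{KNS} and
Kato~\cite{Ka} use the representation theory of quantum affine algebras, and
the latter also Frobenius splitting. Makedonskyi~\cite{Ma} finds bases for the
semi-infinite flag varieties of types $A$ and $C$, using explicit relations
for spanning and initial terms for independence.

Here initial terms give spanning as well. We map the coordinate ring to the
polynomials on $(n{+}d)\times(n{+}d)$ matrices invariant under
$O(n{+}d)\times O(d)$, and observe that the initial monomial of \emph{any}
invariant is a tableau whose columns form a chain of admissible pairs. The
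main tools are Schur complements, the Cauchy--Binet formula and the
finite-dimensional representations of $\mathfrak{sl}_2$. No straightening law
is assumed, even for $d=0$.

Several ingredients are borrowed, although we prove what we use. The
parametrization is the symmetric realization of a transfer function from
linear systems theory~\cite{Fu,HRW}. Bryan and Vakil~\cite{BV} describe based
maps to $\LG(n)$ as a quotient of such realizations by $O(d)$; see
also~\cite{FR}. The substitution $Z=U^TU$ in minors of a symmetric matrix is
used by De Concini and Procesi~\cite{DP}, and the resulting initial monomials,
which are our case $d=0$, appear in Miyazaki's paper~\cite{Mi}. Reading
tableaux and Gelfand--Tsetlin patterns from initial monomials is
standard~\cite[Chapter 14]{MS}, and our partial order on monomials is modelled
on the order on tableaux in~\cite{DEP}. What appears to be new is the use of
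the second orthogonal group to bound the initial monomials for $d>0$, and the
resulting derivation of Theorem~\ref{main.thm}.

Section~\ref{prelim.sec} gives the parametrization, and Section~\ref{asl.sec}
defines the doset. Theorem~\ref{main.thm} is proved in
Section~\ref{law.sec}. That section ends with a supplement, not needed for the
theorem, which recovers Ruffo's equations for $\LQ_d(n)$.

\section{Preliminaries}\label{prelim.sec}

We work over $\C$. Put $[k]:=\{1,\dotsc,k\}$, $N:=n+d$ and
$\bn:=[N]\setminus[d]$. The coordinates of $\C^n$ are indexed by $\bn$. We
write $S_{I,J}$ for the submatrix of $S$ with rows $I$ and columns $J$.

\subsection{The Lagrangian Grassmannian}

Give $\C^n\oplus\C^n$ the symplectic form
$((v,w),(v',w'))\mapsto v\cdot w'-w\cdot v'$. For $I,J\subseteq\bn$ of equal
size, let $p_{I,J}$ be the maximal minor of an $n\times2n$ matrix on the
columns $\bn\setminus I$ of the first block and $J$ of the second, with the
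sign for which
\[
 p_{I,J}(\Id\mid S)=\det S_{I,J}.
\]
These are all the Pl\"ucker coordinates. The open set
$p_{\emptyset,\emptyset}\neq0$ of $\LG(n)$ consists of the row spaces of the
matrices $(\Id\mid S)$ with $S$ symmetric.

\subsection{Spaces of algebraic maps}

A map $\P^1\to\LG(n)$ of degree $d$ has coordinates
\[
 p_{I,J}(t)=\sum_{a=0}^d p_{I,J}^{(a)}\,t^{d-a},
\]
unique up to a common scalar. These polynomials have no common root, and at
least one has degree $d$. Let $\LM_d(n)$ be the set of such maps, and
$\LQ_d(n)$ its closure in the projective space with coordinates
$p^{(a)}_{I,J}$. We denote the homogeneous coordinate ring of $\LQ_d(n)$ by
$\cA=\bigoplus_k\cA_k$.

\begin{prop}\label{param.prop}
For a symmetric $N\times N$ matrix $Z$, let $\Phi(Z)$ be the point with
coordinates
\[
 p^{(a)}_{I,J}=\sum_{K\subseteq[d],\ |K|=a}\det Z_{K\cup I,\,K\cup J}.
\]
Then $\LQ_d(n)$ is the closure of the image of $\Phi$.
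\end{prop}

\begin{proof}
Write $Z=\left(\begin{smallmatrix}A&B\\B^T&C\end{smallmatrix}\right)$ with $A$
of size $d\times d$. Replace $A$ by $t+A$ and consider the minor with rows
$[d]\cup I$ and columns $[d]\cup J$. Expanding it in powers of $t$, and also
evaluating it by a Schur complement, shows that the polynomials attached to
$\Phi(Z)$ are
\begin{equation}\label{schur.eqn}
 \det(t+A)\,\det\bigl(C-B^T(t+A)^{-1}B\bigr)_{I,J}.
\end{equation}
Thus $\Phi(Z)\in\LM_d(n)$ whenever they have no common root, which is an open
condition on $Z$.

Let $\LM^\circ\subseteq\LM_d(n)$ consist of the maps with
$\deg p_{\emptyset,\emptyset}(t)=d$. It contains the map given by
$S=\mathrm{diag}(t^{-d},0,\dotsc,0)$. It is dense, since a general
$\Sp_{2n}$-translate of any map sends $\infty$ into the open set
$p_{\emptyset,\emptyset}\neq0$. It suffices to show that $\LM^\circ$ lies in
the image of $\Phi$, for then the open condition above is nonempty, hence
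dense, and both inclusions follow.

A map in $\LM^\circ$ is the row space of $(\Id\mid S(t))$, where $S$ is
symmetric, rational and regular at $\infty$. On row vectors in $\C[t]^n$
define a symmetric $\C$-bilinear form, using expansions at $\infty$:
\[
 \langle v,w\rangle:=-\bigl(\text{coefficient of $t^{-1}$ in }vSw^T\bigr).
\]
Its radical consists of the $v$ for which $vS$ is polynomial. The
corresponding pairs $(v,vS)$ form a submodule of $\C[t]^{2n}$ of rank $n$ with
torsion-free quotient, hence a direct summand. If the rows of $(Q\mid QS)$ are
a basis for it, then the maximal minors of this matrix are coprime, so they
are the $p_{I,J}(t)$ up to a constant. The quotient $W$ of $\C[t]^n$ by the
radical therefore has dimension $\deg\det Q=d$.

Choose an orthonormal basis of $W$. Let $A$ be the matrix of multiplication by
$-t$, which is symmetric. Let the columns of $B$ be the images in $W$ of the
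unit vectors, and put $C:=S(\infty)$. By the definition of the form, the
coefficient of $t^{-k-1}$ in $S$ is $-B^T(-A)^kB$ for $k\geq 0$. Hence
$S=C-B^T(t+A)^{-1}B$. The polynomials~\eqref{schur.eqn} are now the coprime
polynomials $p_{I,J}(t)$ multiplied by
$\det(t+A)/p_{\emptyset,\emptyset}(t)$. This factor must be a polynomial, and
it has degree zero. So the given map is $\Phi(Z)$.
\end{proof}

Let $U=(u_{rc})$ be an $N\times N$ matrix of indeterminates. Every complex
symmetric matrix is a value of $U^TU$. By Proposition~\ref{param.prop} and the
Cauchy--Binet formula, the substitution $Z=U^TU$ defines a ring homomorphism
$\varphi:\cA\to\C[U]$, \emph{injective on each $\cA_k$}, with
\begin{equation}\label{phi.eqn}
 \varphi\bigl(p^{(a)}_{I,J}\bigr)=
 \sum_{\substack{K\subseteq[d]\\|K|=a}}\ 
 \sum_{\substack{R\subseteq[N]\\|R|=a+|I|}}
 \det U_{R,\,K\cup I}\,\det U_{R,\,K\cup J}.
\end{equation}
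Call a polynomial \emph{invariant} if it is fixed by the substitutions
$U\mapsto g\,U\,\mathrm{diag}(g',\Id)$ with $g\in O(N)$ and $g'\in O(d)$. Such
a substitution replaces $(A,B,C)$ by $(g'^TAg',g'^TB,C)$ and
leaves~\eqref{schur.eqn} unchanged. Hence the image of $\varphi$ consists of
invariants.

\section{Algebras with straightening law}\label{asl.sec}

\subsection{Generalities}

We recall the notions of~\cite{DL} and~\cite[\S3.1]{Ru}.

\begin{defn}
A \emph{doset} on a finite poset $\cP$ is a set $\cD$ of pairs
$(\alpha,\beta)$ with $\alpha\leq\beta$ which contains all pairs
$(\alpha,\alpha)$ and has the following property: for
$\alpha\leq\beta\leq\gamma$, the pair $(\alpha,\gamma)$ lies in $\cD$ exactly
when both $(\alpha,\beta)$ and $(\beta,\gamma)$ do.
\end{defn}

Given elements $p_{\alpha\beta}$ of a ring, indexed by pairs, and a sequence
$\delta=(\delta_1,\dotsc,\delta_{2k})$, we write
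$p_\delta:=p_{\delta_1\delta_2}\dotsb p_{\delta_{2k-1}\delta_{2k}}$. This
monomial is \emph{standard} if its $k$ pairs lie in $\cD$ and $\delta$ is a
\emph{chain}, meaning $\delta_1\leq\dotsb\leq\delta_{2k}$.

\begin{defn}\label{asl.def}
A graded $\C$-algebra with elements $p_{\alpha\beta}$ of degree one, for
$(\alpha,\beta)\in\cD$, is an \emph{algebra with straightening law} on $\cD$
if the following hold.
\begin{enumerate}
\item The $p_{\alpha\beta}$ generate the algebra.
\item The standard monomials form a basis.
\item Let the standard monomial $p_\gamma$ occur in the expansion of a
monomial $p_\delta$, and let $\delta'\neq\gamma$ be a rearrangement of
$\delta$. Then $\gamma_\ell<\delta'_\ell$ at the first index $\ell$ where the
two sequences differ.
\item If $p_\delta$ has degree two and $\delta$ can be rearranged into a chain
$\gamma$, then $p_\gamma$ occurs in the expansion of $p_\delta$ with
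coefficient $\pm1$.
\end{enumerate}
\end{defn}

In~\cite{Ru}, condition (3) is required only for $\delta'=\delta$.

\subsection{The doset of admissible pairs}

For $\alpha\subseteq[N]$ put $h_c(\alpha):=|\alpha\cap[c]|$. Order the subsets
of $[N]$ by declaring $\alpha\leq\beta$ if $h_c(\alpha)\leq h_c(\beta)$ for
all $c$. Define
\begin{align*}
 \cP&:=\{[a]\cup I\mid 0\leq a\leq d,\ I\subseteq\bn\},\\
 \cE&:=\{(\alpha,\beta)\in\cP\times\cP\mid
        h_d(\alpha)=h_d(\beta),\ h_N(\alpha)=h_N(\beta)\},\\
 \cD&:=\{(\alpha,\beta)\in\cE\mid\alpha\leq\beta\}.
\end{align*}
As $h_d$ and $h_N$ are monotone, $\cD$ is a doset on $\cP$, the doset of
\emph{admissible pairs}. On $\cP$ we have $h_c=\min(c,h_d)$ for $c<d$, so the
order can be tested with $c\geq d$ alone. The set $\cE$ indexes all the
coordinates:
\[
 p_{\alpha\beta}:=p^{(a)}_{I,J}
 \qquad\text{for }\alpha=[a]\cup I,\quad\beta=[a]\cup J.
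\]

For $\kappa\leq\lambda$ in $\cP$, let $\cD^\kappa_\lambda$ be the doset of
admissible pairs with both entries in the interval $[\kappa,\lambda]$, and set
\[
 X^\kappa_\lambda:=\{x\in\LQ_d(n)\mid p_{\alpha\beta}(x)=0
 \text{ for all }(\alpha,\beta)\in\cD\setminus\cD^\kappa_\lambda\}.
\]
The \emph{Schubert varieties} are those with $\kappa=\emptyset$, and the
\emph{dual Schubert varieties} those with $\lambda=[N]$. Both families include
$\LQ_d(n)$.

\begin{rem}\label{dict.rem}
This agrees with~\cite{Ru}. There $\pm p^{(a)}_{I,J}$ has the index
$\xi^{(a)}$, where
\[
 \xi=\{i-N-1\mid i\in\bn\setminus I\}\cup\{N+1-j\mid j\in J\}
\]
is listed increasingly, and $\xi^{(a)}\leq\eta^{(b)}$ means that $a\leq b$ and
$\xi_i\leq\eta_{i+b-a}$ whenever both are defined. Equivalently, one compares
the numbers $a+|\{x\in\xi\mid x\geq y\}|$ for all integers $y$. For
$d\leq c\leq N$, this number is $h_c(\beta)$ at $y=N+1-c$ and
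$h_c(\alpha)+N-c$ at $y=c-N$. So the order of~\cite{Ru,SS} is the
componentwise order on $\cE$. Ruffo's poset $\cP_{d,n}$ is the diagonal $I=J$.
His doset $\cD_{d,n}$ consists of the comparable pairs with equal superscripts
and equally many negative entries, which is $\cD$. His generators, the
Northeast coordinates, are the $\pm p_{\alpha\beta}$ with $\alpha\leq\beta$.
\end{rem}

\section{The straightening law}\label{law.sec}

\subsection{A basis for the coordinate ring}

For a monomial $M$ of $\C[U]$, let $\rho_{rc}(M)$ be its degree in the
variables $u_{ij}$ with $i\leq r$ and $j\leq c$. These numbers determine $M$.
Write $M\preceq M'$ if $\rho_{rc}(M)\leq\rho_{rc}(M')$ for all $r,c$. Refine
this partial order to a term order by comparing the lists
\[
 (\rho_{1,N},\dotsc,\rho_{N,N};\ \rho_{1,N-1},\dotsc,\rho_{N,N-1};\ \dotsc;\
  \rho_{1,1},\dotsc,\rho_{N,1})
\]
lexicographically. In words: compare the degrees in the rows
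lexicographically, and in case of a tie delete the last column and compare
again. Let $\ini f$ be the largest monomial of $f$.

For $\alpha=\{c_1<\dotsb<c_m\}\subseteq[N]$ put
$u^\alpha:=u_{1c_1}\dotsb u_{mc_m}$, and for a sequence $\delta$ of subsets
put $u^\delta:=\prod_ju^{\delta_j}$. Then
\begin{equation}\label{rho.eqn}
 \rho_{rc}(u^\delta)=\sum_j\min\bigl(r,h_c(\delta_j)\bigr).
\end{equation}
Thus $\rho_{rc}-\rho_{r-1,c}$ counts the $j$ with $h_c(\delta_j)\geq r$. For
sequences of a given length, it follows that
\begin{equation}\label{multi.eqn}
 u^\delta\text{ determines the multiset }\{h_c(\delta_j)\}_j
 \text{ for every }c.
\end{equation}
In particular, distinct chains of the same length have distinct monomials.

\begin{lemma}\label{lead.lem}
For any product $p_\delta$ of coordinates, $\varphi(p_\delta)$ is $u^\delta$
plus a linear combination of monomials $M\prec u^\delta$.
\end{lemma}

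\begin{proof}
It is enough to treat one factor $p_{\alpha\beta}$, given by~\eqref{phi.eqn}.
A monomial $M$ of $\det U_{R,K\cup I}$ uses each row and column at most once,
so
\[
 \rho_{rc}(M)\leq\min\bigl(r,h_c(K\cup I)\bigr)
 \leq\min\bigl(r,h_c(\alpha)\bigr).
\]
Hence $M\preceq u^\alpha$. Likewise every monomial of $\det U_{R,K\cup J}$ is
$\preceq u^\beta$. Equality holds in both exactly when $K=[a]$,
$R=[a+|I|]$, and both monomials are main diagonals.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{inv.lem}
Let $f\neq0$ be invariant, with $M:=\ini f=\prod u_{rc}^{e_{rc}}$. Then:
\begin{enumerate}
\item[(a)] $M$ has even degree in each row and in each of the first $d$
columns;
\item[(b)] $\sum_{j\leq c}e_{r+1,j}\leq\sum_{j<c}e_{rj}$ for all $r<N$ and all
$c$;
\item[(c)] $e_{rc}=0$ whenever $c\leq d$ and $r\neq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Changing the sign of such a row or column fixes $f$.

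(b) Fix $r$, and write $\partial_{ij}:=\partial/\partial u_{ij}$. The
operators
\[
 E:=\sum_ju_{rj}\,\partial_{r+1,j},\qquad F:=\sum_ju_{r+1,j}\,\partial_{rj}
\]
generate an action of $\mathfrak{sl}_2$ which preserves total degree. The
weight of a monomial is its degree in row $r$ minus its degree in row $r+1$.
Let $M_c$ be the part of $M$ in the first $c$ columns. We show by descending
induction on $c$ that
\begin{quote}
there is a polynomial $g$ in the first $c$ columns, homogeneous in each row,
with $Eg=0$ and $\ini g=M_c$.
\end{quote}
The step from $c$ to $c-1$ will also give the inequality for $c$.

For $c=N$, let $g$ be the part of $f$ with the same row degrees as $M$.
Invariance under rotations of rows $r$ and $r+1$ gives $Ef=Ff$. Hence
$Eg=Fg'$, where $g'$ is the part of $f$ whose row degrees are those of $M$
with two units moved from row $r+1$ to row $r$. Its monomials would exceed
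$M$, so $g'=0$ and $Eg=0$.

Now suppose $g$ is given for some $c\geq1$. Put $x:=u_{rc}$, $y:=u_{r+1,c}$
and $b:=e_{r+1,c}$, and write $M_c=M_{c-1}\,w\,x^{m-b}y^b$ with $w$ free of
$x$ and $y$. Regard $g$ as a polynomial in the variables of column $c$. Let
$g_j$ be the coefficient of $wx^{m-j}y^j$, with $g_{m+1}:=0$. The equation
$Eg=0$ gives
\[
 Eg_j=-(j+1)\,g_{j+1}\qquad(0\leq j\leq m).
\]
We have $\ini g_b=M_{c-1}$. Moreover $g_{b+1}=0$. Indeed, a monomial of $g$
contributing to it would have the same row degrees as $M_c$, and
lexicographically larger ones after deleting column $c$. So $Eg_b=0$, and
$g_b$ continues the induction.

Thus $g_b$ is a nonzero highest weight vector of weight
$\nu=\sum_{j<c}(e_{rj}-e_{r+1,j})$, and it is a multiple of $E^bg_0$. Project
to an irreducible summand in which $g_b$ has a nonzero component. That summand
has dimension $\nu+1$, so $E^{\nu+1}$ vanishes on it. Therefore $b\leq\nu$,
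which is the inequality in (b).

(c) By (b) and induction on $r$, we have $e_{rc}=0$ for $r>c$. Suppose that
$e_{rc}>0$ with $r<c\leq d$, and take $c$ minimal. Invariance under rotations
of columns $r$ and $c$ gives
\[
 \sum_su_{sr}\,\partial_{sc}f=\sum_su_{sc}\,\partial_{sr}f.
\]
Consider $M':=Mu_{rr}/u_{rc}$. By minimality of $c$, its only variable from
column $r$ is $u_{rr}$. On the left it therefore arises only from $M$, and its
coefficient is nonzero. On the right it can arise only from monomials
$M'u_{sr}/u_{sc}\succ M'\succ M$, which do not occur in $f$. This is a
contradiction.
\end{proof}

\begin{thm}\label{basis.thm}
The standard monomials on $\cD$ form a basis of $\cA$. Any product $p_\delta$
of coordinates has an expansion
\begin{equation}\label{expand.eqn}
 p_\delta=p_{\gamma^0}+\sum_{u^\gamma\prec u^\delta}c_\gamma\,p_\gamma
 \qquad\text{with }u^{\gamma^0}=u^\delta
\end{equation}
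in standard monomials of the same degree.
\end{thm}

\begin{proof}
By Lemma~\ref{lead.lem} and~\eqref{multi.eqn}, the images under $\varphi$ of
the standard monomials of degree $k$ have distinct initial monomials. So these
standard monomials are linearly independent.

Let $0\neq f\in\cA_k$, and apply Lemma~\ref{inv.lem} to $\varphi(f)$. Form the
left-justified array whose row $r$ contains $e_{rc}$ copies of each $c$, in
weakly increasing order. By (b) it is a Young tableau with strictly increasing
columns. It has at most $2k$ columns, because~\eqref{phi.eqn} has degree at
most two in the first row of $U$. Add empty columns on the right until there
are $2k$, and read the columns from right to left. This gives a chain
$\gamma_1\leq\dotsb\leq\gamma_{2k}$ of subsets of $[N]$ with
$u^\gamma=\ini\varphi(f)$.

By (c), an entry $c\leq d$ lies in row $c$, so it has $1,\dotsc,c-1$ above it.
Hence each $\gamma_j$ lies in $\cP$. The number of $j$ with
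$h_N(\gamma_j)\geq r$ is the degree of $u^\gamma$ in row $r$. For $r\leq d$,
the number with $h_d(\gamma_j)\geq r$ is its degree in column $r$. By (a)
these numbers are even. Since $h_N$ and $h_d$ weakly increase along the chain,
each takes equal values on $\gamma_{2i-1}$ and $\gamma_{2i}$. So $p_\gamma$ is
a standard monomial.

Subtracting a suitable multiple of $p_\gamma$ from $f$ gives zero or lowers
$\ini\varphi(f)$. By induction on the term order, the standard monomials span.
If we start with $f=p_\delta$, then Lemma~\ref{lead.lem} shows that the first
coefficient is $1$ and that every monomial met after the first step is
$\prec u^\delta$. This gives~\eqref{expand.eqn}.
\end{proof}

\begin{ex}
For $d=2$ and $n=3$, the initial monomial
$u_{11}^2u_{14}u_{15}u_{23}u_{24}u_{34}u_{35}$ has the tableau
\[
 \begin{matrix}1&1&4&5\\3&4\\4&5\end{matrix}
\]
Its chain is $5\leq4\leq145\leq134$, and its standard monomial is
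$p^{(0)}_{5,4}\,p^{(1)}_{45,34}$.
\end{ex}

\subsection{Proof of the straightening law}

\begin{lemma}\label{order.lem}
Let the standard monomial $p_\gamma$ of degree $k$ occur in the expansion of
$p_\delta$, and let $\delta'$ be a rearrangement of $\delta$.
\begin{enumerate}
\item[(a)] If $\gamma_j=\delta'_j$ for all $j<\ell$, then
$\gamma_\ell\leq\delta'_j$ for all $j\geq\ell$.
\item[(b)] We have $\gamma_1\leq\delta_j\leq\gamma_{2k}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{expand.eqn} and~\eqref{rho.eqn}, for $0\leq r\leq N$ and all $c$,
\begin{equation}\label{dom.eqn}
 \sum_j\min\bigl(r,h_c(\gamma_j)\bigr)\leq
 \sum_j\min\bigl(r,h_c(\delta'_j)\bigr).
\end{equation}
For (a), cancel the terms with $j<\ell$ and take $r=h_c(\gamma_\ell)$. Every
remaining term on the left equals $r$, which forces $h_c(\delta'_j)\geq r$ for
all $j\geq\ell$.

The case $\ell=1$ is the first inequality of (b). For the second, let
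$c\geq d$. By~\eqref{phi.eqn}, $\varphi(p_\delta)$ is homogeneous of degree
$\sum_jh_c(\delta_j)$ in the variables of the first $c$ columns. The images of
the standard monomials of degree $k$ are likewise homogeneous, and they are
independent, so $\sum_jh_c(\gamma_j)=\sum_jh_c(\delta_j)$. For
$r=h_c(\gamma_{2k})$, the left side of~\eqref{dom.eqn} is this common sum.
This forces $h_c(\delta_j)\leq r$ for all $j$.
\end{proof}

\begin{thm}\label{asl.thm}
Let $\kappa\leq\lambda$ in $\cP$. The ideal $\mathfrak p\subseteq\cA$
generated by the $p_{\alpha\beta}$ with
$(\alpha,\beta)\in\cD\setminus\cD^\kappa_\lambda$ is prime. The quotient
$\cA/\mathfrak p$ is the homogeneous coordinate ring of $X^\kappa_\lambda$,
and it is an algebra with straightening law on $\cD^\kappa_\lambda$.
\end{thm}

\begin{proof}
Consider first $\cA$ itself. Conditions (1) and (2) of
Definition~\ref{asl.def} hold by Theorem~\ref{basis.thm}, and (3) holds by
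Lemma~\ref{order.lem}(a). If a chain $\gamma$ is a rearrangement of $\delta$,
then $u^\gamma=u^\delta$, so $\gamma$ is the chain $\gamma^0$
of~\eqref{expand.eqn}. This gives (4), with coefficient $1$.

Call a monomial $p_\delta$ \emph{inside} if every $\delta_j$ lies in
$[\kappa,\lambda]$, and \emph{outside} otherwise. The ideal $\mathfrak p$ is
spanned by the outside monomials in the generators indexed by $\cD$. By
Lemma~\ref{order.lem}(b), their expansions involve only outside standard
monomials. Hence the outside standard monomials are a basis of $\mathfrak p$,
and the inside ones are a basis of $\cA/\mathfrak p$. Expansions in
$\cA/\mathfrak p$ are obtained by deleting the outside terms, so conditions
(1)--(4) pass to the quotient.

To see that $\mathfrak p$ is prime, let $f$ and $g$ be nonzero homogeneous
combinations of inside standard monomials. Then
$\ini\varphi(fg)=\ini\varphi(f)\cdot\ini\varphi(g)=u^\delta$, where $\delta$
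is the concatenation of two chains in $[\kappa,\lambda]$. So the expansion of
$fg$ contains a standard monomial $p_\gamma$ with $u^\gamma=u^\delta$.
By~\eqref{multi.eqn}, $h_c(\kappa)\leq h_c(\gamma_j)\leq h_c(\lambda)$ for all
$c$ and $j$. Thus $p_\gamma$ is inside, and $fg\notin\mathfrak p$. Finally,
$p_{\kappa\kappa}\notin\mathfrak p$, so the Nullstellensatz shows that
$\mathfrak p$ is the ideal of its zero set $X^\kappa_\lambda$.
\end{proof}

This completes the proof of Theorem~\ref{main.thm}. The Cohen--Macaulay and
Koszul properties and the Hilbert function are deduced from the straightening
law in~\cite{Ru}, and we do not repeat those deductions.

\subsection{Equations}

Ruffo also shows that $\LQ_d(n)$ is, ideal-theoretically, a linear section of
the space of degree $d$ quasimaps to $\mathrm{Gr}(n,2n)$. Let
$I_{d,n}\subseteq\C[p_x\mid x\in\cE]$ be the ideal of that space. Let
$L_{d,n}$ be the space of linear forms vanishing on $\LQ_d(n)$. These are the
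linear forms of~\cite{Ru}, since the latter cut out an irreducible
$\mathrm{SL}_2\times\Sp_{2n}$-module, which $\LQ_d(n)$ must span.

The posets $\cP$ and $\cE$ are lattices, with meets and joins given by minima
and maxima of the $h_c$. To compare with $I_{d,n}$ we need one fact about it,
from~\cite[Theorems 2 and 10]{SS} (see Remark~\ref{dict.rem}): for
incomparable $x,y\in\cE$, it contains a quadric
\begin{equation}\label{ss.eqn}
 p_xp_y\pm p_{x\wedge y}\,p_{x\vee y}
 +\sum_{x'<x\wedge y,\ x\vee y<y'}c_{x'y'}\,p_{x'}p_{y'}.
\end{equation}

\begin{cor}
The ideal of $\LQ_d(n)$ is generated by $I_{d,n}$ and $L_{d,n}$.
\end{cor}

\begin{proof}
The ideal $\mathfrak a$ they generate vanishes on $\LQ_d(n)$, so it suffices
to show that the standard monomials span modulo $\mathfrak a$. Call $u^\delta$
the \emph{value} of $p_\delta$. By~\eqref{rho.eqn}, the moves
\[
 p_{\alpha\beta}\to p_{\beta\alpha},\qquad
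 p_{\alpha\beta}\to p_{\alpha\wedge\beta,\,\alpha\vee\beta},\qquad
 p_xp_y\to p_{x\wedge y}\,p_{x\vee y}
\]
preserve the value. We claim that each is a congruence modulo $\mathfrak a$,
up to sign and terms of smaller value. For the first two this
is~\eqref{expand.eqn} in degree one. For the third, note that $I_{d,n}$ is
stable under rescaling $t$ and the coordinates of $\C^{2n}$. We may thus
take~\eqref{ss.eqn} homogeneous for the gradings
$\deg p_{\alpha\beta}=h_c(\alpha)$ and $\deg p_{\alpha\beta}=h_c(\beta)$, for
all $c\geq d$. Moving two integers apart while keeping their sum cannot
increase the sum of their minima with $r$, and decreases it for some $r$.
By~\eqref{rho.eqn}, and since $h_c=\min(c,h_d)$ for $c<d$, each $p_{x'}p_{y'}$
has smaller value.

Given two adjacent factors $p_{\alpha\beta}\,p_{\alpha'\beta'}$, use the first
two moves to arrange that $\alpha\leq\beta$ and $\alpha'\geq\beta'$. Then both
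$\alpha\wedge\alpha'$ and $\beta\wedge\beta'$ lie below both
$\alpha\vee\alpha'$ and $\beta\vee\beta'$. So the third move, followed by the
second in each factor, turns the four entries into a chain. This sorts the
four numbers $h_c$ for every $c$ at once. Unless the entries already formed a
chain, it lowers the total number of inversions in the sequences
$(h_c(\delta_j))_j$. Hence the moves carry any monomial to a standard one, and
induction on the value finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bra} A.~Braverman, \emph{Spaces of quasi-maps into the flag varieties
and their applications}, arXiv:math/0603454.

\bibitem{BV} J.~Bryan and R.~Vakil, \emph{Based maps to Lagrangian
Grassmannians, quivers, and Bott periodicity}, arXiv:2607.10956.

\bibitem{DEP} C.~De Concini, D.~Eisenbud, and C.~Procesi, \emph{Young diagrams
and determinantal varieties}, Invent. Math. \textbf{56} (1980), 129--165.

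\bibitem{DL} C.~De Concini and V.~Lakshmibai, \emph{Arithmetic
Cohen--Macaulayness and arithmetic normality for Schubert varieties}, Amer. J.
Math. \textbf{103} (1981), 835--850.

\bibitem{DP} C.~De Concini and C.~Procesi, \emph{A characteristic free approach
to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem{FR} M.~Finkelberg and L.~Rybnikov, \emph{Quantization of Drinfeld
Zastava in type C}, arXiv:1306.5427.

\bibitem{Fu} P.~A. Fuhrmann, \emph{On symmetric rational transfer functions},
Linear Algebra Appl. \textbf{50} (1983), 167--250.

\bibitem{HRW} U.~Helmke, J.~Rosenthal, and X.~A. Wang, \emph{Output feedback
pole assignment for transfer functions with symmetries}, SIAM J. Control
Optim. \textbf{45} (2006), 1898--1914.

\bibitem{Ho} W.~V.~D. Hodge, \emph{Some enumerative results in the theory of
forms}, Proc. Cambridge Philos. Soc. \textbf{39} (1943), 22--30.

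\bibitem{Ka} S.~Kato, \emph{Frobenius splitting of Schubert varieties of
semi-infinite flag manifolds}, Forum Math. Pi \textbf{9} (2021), e5.

\bibitem{KNS} S.~Kato, S.~Naito, and D.~Sagaki, \emph{Equivariant $K$-theory of
semi-infinite flag manifolds and Pieri--Chevalley formula}, arXiv:1702.02408.

\bibitem{Ma} I.~Makedonskyi, \emph{Semi-infinite Pl\"ucker relations and arcs
over toric degeneration}, arXiv:2006.04172.

\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative
algebra}, Graduate Texts in Mathematics, vol. 227, Springer, 2005.

\bibitem{Mi} M.~Miyazaki, \emph{Doset Hibi rings with an application to
invariant theory}, arXiv:0901.1052.

\bibitem{Ru} J.~Ruffo, \emph{Quasimaps, straightening laws, and quantum
cohomology for the Lagrangian Grassmannian}, Algebra Number Theory \textbf{2}
(2008), 819--858. Numbering follows arXiv:0806.0834.

\bibitem{SS} F.~Sottile and B.~Sturmfels, \emph{A sagbi basis for the quantum
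Grassmannian}, J. Pure Appl. Algebra \textbf{158} (2001), 347--366. Numbering
follows arXiv:math/9908016.

\end{thebibliography}

\end{document}
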